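# Coordinatewise maxima of martingales and the best constants in the Fefferman–Stein inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best constants in the vector-valued maximal inequalities of Fefferman and Stein, for martingales and for the dyadic maximal operator. For $1<q\le p<\infty$ the norm on $L^p(\ell^q)$ is $\frac p{p-1}\big(\frac{p-1}{q-1}\big)^{1/q}$. We also find the sharp bound on the tail of the $\ell^q$-norm of the vector of maxima when the law of the terminal $\ell^q$-norm is given. This yields all the weak-type constants and the sharp exponential estimate. As a by-product we obtain the best constant in Stein's inequality for conditional expectations. The upper bounds come from one trajectorial inequality, in the spirit of Henry-Labordère, Obłój, Spoida and Touzi [*Ann. Appl. Probab.* **26** (2016) 1–44]. Their sharpness follows from an iterated Azéma–Yor-type construction.

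## 1. Introduction

### Probabilistic perspective

The maximum of a single martingale is well understood in terms of its terminal law. Blackwell and Dubins [4] bounded it in stochastic order by the Hardy–Littlewood transform of that law. Dubins and Gilat [7] and Azéma and Yor [3] constructed martingales attaining the bound, and these also show that Doob's constant $p'=p/(p-1)$ is best possible. Hobson [12] recovered the bound from an inequality that holds on every path. His method was extended to two marginals by Brown, Hobson and Rogers [5], and to $n$ marginals by Henry-Labordère, Obłój, Spoida and Touzi [11]. Acciaio et al. [1] proved Doob's inequality in the same way.

Here we consider several martingales $X^1,\dots,X^d$ on a common filtration. Let $X^*$ be the vector of their maxima $\max_t|X^j_t|$, and let $1<q<\infty$. We ask how large the $\ell^q$-norm $|X^*|_q$ can be in terms of $|X_T|_q$, uniformly in $d$. The coordinates peak at different times, so this is not a question about the submartingale $|X_t|_q$.

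We give two answers. First, for $q\le p<\infty$,
$$
\big\|\,|X^*|_q\big\|_p\le \frac p{p-1}\Big(\frac{p-1}{q-1}\Big)^{1/q}\big\|\,|X_T|_q\big\|_p . \tag{1.1}
$$
Second, if $F$ is the decreasing rearrangement of $|X_T|_q$, then
$$
\mathbb P\Big[\,|X^*|_q^q\ge\Big(\frac{q'}\alpha\int_0^\alpha F(y)\,dy\Big)^q+q'\int_\alpha^1F(y)^q\,\frac{dy}y\Big]\le\alpha,\qquad 0<\alpha\le1. \tag{1.2}
$$
The constant in (1.1) is best possible, and (1.2) is sharp for every $F$ and every $\alpha$.

We follow the scheme of [11]. The marginal constraint is replaced by a static payoff, and an auxiliary optimization problem suggests the hedge. The resulting deterministic inequality is checked by hand, and an iterated Azéma–Yor-type construction shows that it is sharp. That paper treats one asset and several marginals. With several assets, the new ingredient is a hedge that couples the coordinates through one increasing scalar quantity.

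### Harmonic analysis motivation

Fefferman and Stein [8] proved three estimates for the Hardy–Littlewood maximal operator acting on $\ell^q$-valued functions: a weak-type $(1,1)$ bound, a strong-type $(p,p)$ bound, and exponential integrability for bounded data. These estimates and their martingale versions are basic tools in Littlewood–Paley theory and in the study of Banach function spaces; see García-Cuerva, Macías and Torrea [9] and Hytönen et al. [13].

In the martingale setting, the best strong-type constant for $p\le q$ is $p'$. This follows by interpolating between $L^p(\ell^p)$ and $L^p(\ell^\infty)$. The range $p>q$ is the one where the vector-valued theorem goes beyond the scalar one. There the argument of [8] combines the weighted inequality $\mathbb E[(X^*)^qw]\le (q')^q\,\mathbb E[|X_T|^qw^*]$ with Doob's inequality for $w$, and gives the constant $q'(p/q)^{1/q}$. To our knowledge this was the best available bound, and the optimal constant was not known for any $p>q$. The constant in (1.1) is smaller by the factor $(p'/q')^{1/q'}$. For $q=2$ it replaces $\sqrt{2p}$ by $p/\sqrt{p-1}$.

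A companion of these estimates is Stein's inequality [17], which bounds the map $(f_k)\mapsto(\mathbb E[f_k|\mathcal G_k])$ on $L^p(\ell^q)$. For $p\ge q$ the usual duality argument gives the constant $(p/q)^{1/q}$. We find the best constant for all $1<p,q<\infty$. In the classical case $q=2$ it is $p/(2\sqrt{p-1})$.

Our constants remain optimal for the dyadic maximal operator in every dimension, whose scalar theory is developed by Melas [15]. We do not determine them for averages over Euclidean balls. In that setting even the scalar problem is delicate; see Grafakos and Montgomery-Smith [10] and Ciccone et al. [6].

### Organization of the paper

Section 2 formulates the problem. Section 3 states the trajectorial inequality and the main results, and Section 4 contains the proofs. Section 5 explains the variational computation from which the hedge is read off; the proofs do not depend on it. The Appendix transfers the constants to the dyadic maximal operator.

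## 2. Robust superhedging of the vector of maxima

### 2.1. Paths and models

Throughout, $1<q<\infty$, and $r'=r/(r-1)$ is the exponent conjugate to $r$. We often use the identities $(q'-1)q=q'$ and $(q-1)q'=q$. On $\mathbb R^d$ we write $|\cdot|_q$ for the $\ell^q$-norm and $\langle\cdot,\cdot\rangle$ for the scalar product. Vectors are ordered coordinatewise.

Let $\mathcal M$ be the class of all $\mathbb R^d$-valued martingales $X=(X_t)_{t=0}^T$. The integers $d$ and $T$ and the filtered probability space are arbitrary. We put
$$
X^*:=\Big(\max_{0\le t\le T}|X_t^j|\Big)_{j\le d}.
$$
A *path* is a sequence $x=(x_0,\dots,x_T)$ in $\mathbb R_+^d$, and $x^*$ is defined in the same way. Pathwise inequalities will be applied to $x_t=(|X^j_t|)_{j\le d}$, whose coordinates are submartingales.

### 2.2. Semi-static hedging strategies

A *dynamic strategy* is a sequence $B_t\in\mathbb R_+^d$ in which $B_t$ is a Borel function of $x_0,\dots,x_t$. We write
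$$
(B\cdot x)_T:=\sum_{t=1}^T\langle B_{t-1},x_t-x_{t-1}\rangle .
$$
A *static position* is a payoff $\lambda(|x_T|_q)$. Suppose that
$$
\phi(|x^*|_q)\le\lambda(|x_T|_q)-(B\cdot x)_T\qquad\text{for every path }x. \tag{2.1}
$$
Along a submartingale, $(B\cdot x)_T$ has nonnegative expectation as soon as its terms are integrable. Then (2.1) gives $\mathbb E\,\phi(|X^*|_q)\le\mathbb E\,\lambda(|X_T|_q)$.

### 2.3. The marginal constraint

Let $\mu$ be a probability measure on $[0,\infty)$ with finite positive mean. For $u\ge0$ and $0<y\le1$, set
$$
G(u):=\mu((u,\infty)),\qquad F(y):=\inf\{u\ge0:G(u)\le y\},\qquad \bar F(y):=\frac1y\int_0^yF(s)\,ds .
$$
Then $F(y)>u$ if and only if $G(u)>y$, and $F$ has law $\mu$ under Lebesgue measure. The function $\bar F$ is the Hardy–Littlewood transform. Our problem is to compute
$$
U^\mu(m):=\sup\big\{\mathbb P[\,|X^*|_q\ge m]:\ X\in\mathcal M,\ |X_T|_q\sim\mu\big\}.
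$$
The answer involves the function $H_\mu$ defined by
$$
H_\mu(\alpha)^q:=\big(q'\bar F(\alpha)\big)^q+q'\int_\alpha^1F(y)^q\,\frac{dy}y,\qquad0<\alpha\le1. \tag{2.2}
$$
The right-hand side is locally absolutely continuous. Its derivative is
$$
-\alpha^{-1}\big[q(q')^q\bar F^{\,q-1}(\bar F-F)+q'F^q\big]<0\qquad\text{a.e.}
$$
Also $H_\mu(0+)=\infty$. Hence $H_\mu$ is a decreasing homeomorphism of $(0,1]$ onto $[q'\bar F(1),\infty)$.

### 2.4. The constants

Let $C_{p,q}$ and $W_{p,q}$ be the least constants such that, for all $X\in\mathcal M$ and $m>0$,
$$
\big\|\,|X^*|_q\big\|_p\le C_{p,q}\big\|\,|X_T|_q\big\|_p,\qquad m\,\mathbb P[\,|X^*|_q\ge m]^{1/p}\le W_{p,q}\big\|\,|X_T|_q\big\|_p .
$$
Let $S_{p,q}$ be the least constant such that, for all filtrations $(\mathcal G_k)_{k=0}^n$ and all $f_0,\dots,f_n\in L^p$,
$$
\Big\|\Big(\sum_k\big|\mathbb E[f_k|\mathcal G_k]\big|^q\Big)^{1/q}\Big\|_p\le S_{p,q}\Big\|\Big(\sum_k|f_k|^q\Big)^{1/q}\Big\|_p .
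$$

## 3. Main results

We first state the trajectorial inequality and two superhedges that it produces. We then give the sharp bound under the marginal constraint, and finally the best constants.

### 3.1. A trajectorial inequality

Call $\psi:[0,\infty)\to[0,\infty)$ *admissible* if it is convex and $C^1$, with $\psi(0)=\psi'(0)=0$ and $\psi'(b)\to\infty$ as $b\to\infty$. Fix such a $\psi$ and a cap $R\in(0,\infty]$. Given a path $x$, put $B_{-1}=0$ and choose successively
$$
B_t\in\operatorname{argmin}\big\{\psi(|B|_{q'})-\langle x_t,B\rangle:\ B\ge B_{t-1},\ |B|_{q'}\le R\big\},\qquad b_t:=|B_t|_{q'} . \tag{3.1}
$$
The objective is continuous and coercive, so minimizers exist. By the measurable maximum theorem [2, Theorem 18.19], one can be chosen as a Borel function of $(B_{t-1},x_t)$. Thus $B$ is a dynamic strategy. Define
$$
h(b):=\frac{\psi'(b)^q}{b^{q'}},\qquad \Gamma(b):=q'\int_0^b\psi'(a)^q\,\frac{da}a .
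$$

**Proposition 3.1.** *On every path,*
$$
\psi(b_T)\le|x_T|_q\,b_T-(B\cdot x)_T . \tag{3.2}
$$
*If moreover $b_T<R$, then*
$$
|x^*|_q^q\le\Gamma(b_T)\quad\text{when $h$ is nonincreasing,} \tag{3.3}
$$
$$
|x^*|_q\le\psi'(b_T)\quad\text{when $h$ is nondecreasing.} \tag{3.4}
$$

Two choices of $(\psi,R)$ give inequalities of the form (2.1).

**Proposition 3.2.** (i) *Let $1<p<\infty$ and $K:=\max\{1,\frac{p-1}{q-1}\}^{1/q}$. Let $B$ be given by (3.1) with $\psi(b)=b^{p'}/p'$ and $R=\infty$. Then, on every path,*
$$
|x^*|_q^p\le(p'K)^p\,|x_T|_q^p-pp'K^p\,(B\cdot x)_T . \tag{3.5}
$$

(ii) *Let $g:[0,\infty)\to(0,\infty)$ be nonincreasing and right-continuous, and let $0\le\zeta<z$. Put*
$$
\rho(u):=\frac{u^{q-1}}{g(u)},\qquad R:=\rho(z),\qquad \kappa:=\int_\zeta^z(R-\rho(u))\,du>0,
$$
$$
\lambda(u):=\int_0^{u\wedge\zeta}\rho(v)\,dv+R(u-\zeta)^+,\qquad m^q:=z^q+q'\int_0^zqu^{q-1}\log\frac{g(u)}{g(z)}\,du .
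$$
*Then there is a dynamic strategy with $|B_t|_{q'}\le R$ such that, on every path,*
$$
\kappa\,\mathbf 1_{\{|x^*|_q\ge m\}}\le\lambda(|x_T|_q)-(B\cdot x)_T . \tag{3.6}
$$

### 3.2. Financial interpretation

Think of $x^j$ as the price of asset $j$. The hedger is short $B^j_t$ units of it and never reduces this position. Below the cap, she sells more of asset $j$ when its price exceeds the threshold
$$
\psi'(b)\,(B^j/b)^{q'-1}.
$$
For the strategy of Proposition 3.2(i), this rule reads
$$
B_t^j=\max\big\{B^j_{t-1},\ (x_t^j\,b_t^{\,q'-p'})^{q-1}\big\}.
$$
When $p=q$ the assets decouple, and $B^j$ is a power of the running maximum, as in [1]. When $p>q$, a sale of one asset lowers the thresholds of all the others. An asset may then be sold again without setting a new record.

In (3.6) the static position consists of a call on $|x_T|_q$ with strike $\zeta$, as in Hobson's hedge [12], and a second claim which is constant above $\zeta$. The second claim accounts for the additional integral in (2.2).

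Comparing a minimizer with its predecessor, as in the proof of (3.2), is a familiar device in online learning; see Kalai and Vempala [14]. Rakhlin and Sridharan [18] discuss its relation to martingale inequalities.

### 3.3. Martingale inequalities and best constants

**Theorem 3.3.** *Let $\mu$ be a probability measure on $[0,\infty)$ with finite positive mean. Then*
$$
U^\mu\big(H_\mu(\alpha)\big)=\alpha\qquad\text{for all }0<\alpha\le1,
$$
*and $U^\mu(m)=1$ for $m\le H_\mu(1)$.*

**Theorem 3.4.** *For $1<p,q<\infty$,*
$$
C_{p,q}=\begin{cases}\dfrac p{p-1},&p\le q,\\[3mm] \dfrac p{p-1}\Big(\dfrac{p-1}{q-1}\Big)^{1/q},&p\ge q.\end{cases}
$$

**Theorem 3.5.** *For $1<p,q<\infty$,*
$$
S_{p,q}=\Big(\frac pq\Big)^{1/q}\Big(\frac{p'}{q'}\Big)^{1/q'} .
$$

Theorem 3.3 also settles the two endpoint estimates of Fefferman and Stein.

**Corollary 3.6.** (i) *If $1\le p\le q$, then $W_{p,q}=q'$. If $q<p<\infty$ and $r=p/q$, then*
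$$
W_{p,q}=\big((q')^{qr'}+(r-1)(q')^{r'}\big)^{1/(qr')}.
$$

(ii) *If $X\in\mathcal M$ and $|X_T|_q\le1$, then*
$$
\mathbb P\big[\,|X^*|_q^q\ge(q')^q+q's\big]\le e^{-s},\qquad s\ge0 .
$$
*For no $s$ can the right-hand side be lowered.*

**Corollary 3.7.** *In every dimension, $C_{p,q}$ and $W_{p,q}$ are the best strong-type and weak-type constants of the dyadic maximal operator acting coordinatewise on $L^p(\ell^q)$.*

**Remark 3.8.** As $q\to\infty$, $H_\mu$ tends to $\bar F$, which is the bound of Blackwell and Dubins. Their bound is attained at all levels by one martingale, but ours is not. Indeed, if $\mu$ has a finite $q$th moment, then $\int_0^1H_\mu^q>(q')^q\int_0^1F^q$, whereas $C_{q,q}=q'$. This is why Theorem 3.4 needs its own choice of $\psi$.

**Remark 3.9.** The upper bounds extend to $\ell^q$-valued closed martingales, in infinite discrete time or with right-continuous paths. Apply them to finitely many coordinates and times, and use monotone convergence. For Theorem 3.3, use also that $H_\mu$ is continuous and increases with $F$.

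## 4. Proofs of the main results

### 4.1. Proof of Proposition 3.1

The vector $B_{t-1}$ is a competitor in (3.1). Hence, with $b_{-1}=0$,
$$
\psi(b_t)-\psi(b_{t-1})\le\langle x_t,B_t-B_{t-1}\rangle .
$$
Summing over $t=0,\dots,T$ and summing by parts, we obtain
$$
\psi(b_T)\le\sum_{t=0}^T\langle x_t,B_t-B_{t-1}\rangle=\langle x_T,B_T\rangle-(B\cdot x)_T . \tag{4.1}
$$
Hölder's inequality gives (3.2).

Now let $b_T<R$, so that $b_t<R$ for all $t$. Any coordinate of $B_t$ can then be increased slightly within the constraint set. The corresponding right derivative of the objective is therefore nonnegative. If $b_t=0$, this gives $x_t=0$, because $\psi'(0)=0$. If $b_t>0$, it gives $x_t^j\le\psi'(b_t)(B_t^j/b_t)^{q'-1}$. With $\beta_t^j:=(B_t^j)^{q'}$, this becomes
$$
(x_t^j)^q\le h(b_t)\,\beta_t^j . \tag{4.2}
$$
Note that $\beta_t^j$ is nondecreasing in $t$ and that $\sum_j\beta_t^j=b_t^{q'}$. Terms with $b_t=0$ are read as zero.

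*Case 1: $h$ is nonincreasing.* For every $t$ and $j$, (4.2) gives
$$
(x_t^j)^q\le h(b_t)\sum_{u=0}^t(\beta_u^j-\beta_{u-1}^j)\le\sum_{u=0}^Th(b_u)(\beta_u^j-\beta^j_{u-1}).
$$
The last expression does not depend on $t$. We take the maximum over $t$ and sum over $j$:
$$
|x^*|_q^q\le\sum_{u=0}^Th(b_u)\big(b_u^{q'}-b_{u-1}^{q'}\big)\le\int_0^{b_T}h(a)\,q'a^{q'-1}\,da=\Gamma(b_T).
$$

*Case 2: $h$ is nondecreasing.* Now (4.2) gives $(x_t^j)^q\le h(b_T)\beta_T^j$. Hence $|x^*|_q^q\le h(b_T)b_T^{q'}=\psi'(b_T)^q$. ∎

### 4.2. Proof of Proposition 3.2

(i) Here $\psi'(b)=b^{1/(p-1)}$ and $h(b)=b^{\,q/(p-1)-q/(q-1)}$. If $p\ge q$, then $h$ is nonincreasing and
$$
\Gamma(b)=\frac{p-1}{q-1}\,b^{\,q/(p-1)} .
$$
If $p\le q$, then $h$ is nondecreasing. In both cases Proposition 3.1 gives $|x^*|_q^p\le K^pb_T^{p'}$.

By (3.2) and Young's inequality,
$$
b_T^{p'}\le p'|x_T|_q\,b_T-p'(B\cdot x)_T\le\frac{(p'|x_T|_q)^p}p+\frac{b_T^{p'}}{p'}-p'(B\cdot x)_T .
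$$
Therefore $b_T^{p'}\le(p'|x_T|_q)^p-pp'(B\cdot x)_T$, and (3.5) follows.

(ii) The function $\rho$ is strictly increasing and right-continuous, with $\rho(0)=0$ and $\rho(\infty)=\infty$. Define $\psi$ by $\psi(0)=0$ and
$$
\psi'(b):=\inf\{u\ge0:\rho(u)\ge b\}.
$$
Then $\psi$ is admissible, and $\psi'(b)>u$ if and only if $b>\rho(u)$. With $\Lambda(u):=\int_0^u\rho$, Young's inequality reads
$$
ub\le\Lambda(u)+\psi(b),\qquad\text{with equality when }b=\rho(u). \tag{4.3}
$$
Let $B$ be given by (3.1) for this $\psi$ and the cap $R$.

*Step 1: $h$ is nonincreasing.* We have $h(b)=(\psi'(b)^{q-1}/b)^{q'}$. Let $b>0$ and $u=\psi'(b)$. Then $\rho(u-)\le b\le\rho(u)$, that is,
$$
g(u)\le u^{q-1}/b\le g(u-).
$$
Take $b_1<b_2$, with corresponding values $u_1\le u_2$. If $u_1=u_2$, then clearly $h(b_2)\le h(b_1)$. Otherwise
$$
u_2^{q-1}/b_2\le g(u_2-)\le g(u_1)\le u_1^{q-1}/b_1 .
$$

*Step 2: $\Gamma(R)=m^q$.* Write $\psi'(a)^q=\int_0^{\psi'(a)}qu^{q-1}du$. By Fubini's theorem,
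$$
\Gamma(R)=q'\int_0^zqu^{q-1}\log\frac R{\rho(u)}\,du=q'\int_0^zqu^{q-1}\Big[(q-1)\log\frac zu+\log\frac{g(u)}{g(z)}\Big]du .
$$
Since $\int_0^zqu^{q-1}\log(z/u)\,du=z^q/q$, this equals $m^q$. The function $\Gamma$ is strictly increasing. By Step 1 and (3.3), it follows that
$$
|x^*|_q\ge m\quad\Longrightarrow\quad b_T=R. \tag{4.4}
$$

*Step 3: the static position.* For $u\ge0$ and $0\le b\le R$, (4.3) gives
$$
ub-\psi(b)\le(u\wedge\zeta)\,b-\psi(b)+R(u-\zeta)^+\le\lambda(u).
$$
For $b=R$ we can do better. Since $\psi(R)=Rz-\Lambda(z)$,
$$
\lambda(u)-\big(uR-\psi(R)\big)=\int_{u\wedge\zeta}^z(R-\rho(v))\,dv\ge\kappa .
$$
Thus $ub-\psi(b)\le\lambda(u)-\kappa\mathbf 1_{\{b=R\}}$. Take $u=|x_T|_q$ and $b=b_T$, and combine this with (3.2) and (4.4). This gives (3.6). ∎

### 4.3. An iterated Azéma–Yor-type construction

The basic block is a martingale stopped when it falls to a fixed fraction of its maximum. By taking all its translates as coordinates, we make both norms deterministic.

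**Lemma 4.1.** *Let $0<\theta<q'$.*

(i) *There is a positive scalar martingale $(Y_t)_{t=0}^L$ on a finite probability space with $\|Y^*\|_q\ge\theta\|Y_L\|_q$.*

(ii) *There is a nonnegative vector martingale $(Z_t)_{t=0}^L$ on a finite probability space with $|Z_L|_q=1$ and $|Z^*|_q\ge\theta$ everywhere.*

*Proof.* (i) Choose $\vartheta$ with $\max\{1,\theta\}<\vartheta<q'$. For an integer $N\ge2$, put $\delta:=(1-1/\vartheta)/(N-1)$. Let $\omega_1,\dots,\omega_L$ be independent and uniform on $\mathbb Z/N\mathbb Z$, with their natural filtration.

Set $Y_0=1$. Put $Y_t=(1+\delta)Y_{t-1}$ as long as $\omega_1,\dots,\omega_t$ are all nonzero. At the first $t$ with $\omega_t=0$, put $Y_t=Y_{t-1}/\vartheta$, and keep $Y$ constant afterwards. The choice of $\delta$ makes $Y$ a martingale.

Since $q(1-1/\vartheta)<1$, we can fix $N$ so large that
$$
\eta:=(1+\delta)^q\Big(1-\frac1N\Big)=1+\frac{q(1-1/\vartheta)-1}N+O(N^{-2})<1 .
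$$
The event that no $\omega_t$ vanishes contributes $\eta^L$ to $\mathbb EY_L^q$. Off this event, $Y^*=\vartheta Y_L$. As $\mathbb EY_L^q\ge1$,
$$
\mathbb E(Y^*)^q\ge\vartheta^q(\mathbb EY_L^q-\eta^L)\ge\vartheta^q(1-\eta^L)\,\mathbb EY_L^q .
$$
It remains to take $L$ large.

(ii) For $a\in(\mathbb Z/N\mathbb Z)^L$, put $Z_t^a(\omega):=c\,Y_t(\omega+a)$, where $c^{-q}=N^L\,\mathbb EY_L^q$. Every $Z^a$ is a martingale for the same filtration. For fixed $\omega$, the point $\omega+a$ runs once through the probability space. Hence $|Z_L|_q^q=1$ and $|Z^*|_q^q=\mathbb E(Y^*)^q/\mathbb EY_L^q\ge\theta^q$. ∎

We now insert one such block after each step of a given filtration. Products of examples are used in a similar way by Qiu [16] to bound Stein-type constants from below.

**Lemma 4.2.** *Let $(\mathcal G_k)_{k=0}^n$ be a filtration, let $f_0,\dots,f_n\ge0$ be integrable, and let $0<\theta<q'$. On a product extension of the probability space there is a nonnegative $X\in\mathcal M$ with*
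$$
|X_T|_q^q=\sum_kf_k^q,\qquad |X^*|_q^q\ge\theta^q\sum_k\mathbb E[f_k|\mathcal G_k]^q .
$$
*In particular, $C_{p,q}\ge q'S_{p,q}$.*

*Proof.* Adjoin copies $Z^{(0)},\dots,Z^{(n)}$ of the martingale in Lemma 4.1(ii), independent of each other and of the original space. For $0\le k\le n$ and $0\le t\le L$, let $\mathcal F_{k,t}$ be generated by $\mathcal G_k$, the whole of the copies $0,\dots,k-1$, and the first $t$ steps of copy $k$. Order these $\sigma$-fields lexicographically, and append the full $\sigma$-field as the last one.

Let $X$ be the martingale whose terminal coordinates are $f_kZ_L^{(k),a}$, indexed by $(k,a)$. By independence, coordinate $(k,a)$ at time $(k,t)$ equals $\mathbb E[f_k|\mathcal G_k]\,Z_t^{(k),a}$. Summing $q$th powers over $a$ and then over $k$ gives the two displayed relations.

In the definition of $S_{p,q}$ it suffices to consider $f_k\ge0$. Letting $\theta\uparrow q'$ gives the last claim. ∎

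Both applications of this lemma use a discrete version of the filtration of Dubins and Gilat [7]. Take $(0,1)$ with Lebesgue measure and points $1=s_0>\dots>s_n>0$. Let $\mathcal G_k$ be generated by the intervals $(0,s_i)$, $i\le k$. If $f$ vanishes outside $(0,s_k)$, then
$$
\mathbb E[f|\mathcal G_k]=\mathbf 1_{(0,s_k)}\,\frac1{s_k}\int_0^{s_k}f(y)\,dy . \tag{4.5}
$$

### 4.4. Proof of Theorem 3.3

Fix $\alpha\in(0,1)$.

*Step 1: the upper bound.* Apply Proposition 3.2(ii) with
$$
g:=\alpha\vee G,\qquad\zeta:=F(\alpha),\qquad z:=q'\bar F(\alpha)>\zeta .
$$
Then $g=G$ on $[0,\zeta)$ and $g=\alpha$ on $[\zeta,\infty)$. In particular $R=z^{q-1}/\alpha$. Moreover,
$$
\log\frac{g(u)}\alpha=\int_\alpha^1\mathbf 1_{\{F(y)>u\}}\frac{dy}y ,
$$
and $F(y)<z$ for $y\ge\alpha$. Fubini's theorem therefore gives $m=H_\mu(\alpha)$.

The price of the static position is
$$
\int\lambda\,d\mu=\int_0^\zeta\rho(u)G(u)\,du+R\int_0^\alpha(F(y)-\zeta)\,dy=\frac{\zeta^q}q+z^{q-1}\Big(\frac z{q'}-\zeta\Big).
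$$
On the other hand,
$$
\alpha\kappa=\int_\zeta^z(z^{q-1}-u^{q-1})\,du=\frac{z^q}{q'}-z^{q-1}\zeta+\frac{\zeta^q}q .
$$
These two quantities are equal. Since $B$ is bounded, we may take expectations in (3.6). This gives $U^\mu(H_\mu(\alpha))\le\alpha$.

*Step 2: the lower bound.* Define functions $\sigma$ and $V$ on $(0,1]$ by
$$
\sigma(y):=\begin{cases}\alpha^{q'-1}F(y)/\bar F(\alpha),&y<\alpha,\\ q'y^{q'-1},&y\ge\alpha,\end{cases}\qquad V(y):=\begin{cases}\bar F(\alpha)^q\alpha^{-q'},&y<\alpha,\\ (q')^{-q}F(y)^qy^{-q'},&y\ge\alpha.\end{cases}
$$
Then $V$ is bounded and nonincreasing, $F^q=V\sigma^q$, and
$$
\frac1s\int_0^s\sigma(y)\,dy=s^{q'-1}\qquad\text{for }\alpha\le s\le1. \tag{4.6}
$$
Take $s_k=1-k(1-\alpha)/n$. Put $v_{-1}=0$, $v_k=V(s_k)$ for $0\le k<n$, and $v_n=\bar F(\alpha)^q\alpha^{-q'}$. This sequence is nondecreasing, so we may set
$$
f_k:=(v_k-v_{k-1})^{1/q}\,\sigma\,\mathbf 1_{(0,s_k)},\qquad0\le k\le n .
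$$
On $[s_{k+1},s_k)$ we have $\sum_if_i^q=v_k\sigma^q\le F^q$. On $(0,\alpha)$ we have $\sum_if_i^q=F^q$. Add one more function $f_{n+1}\ge0$, with $\mathcal G_{n+1}=\mathcal G_n$, so that $\sum_{i\le n+1}f_i^q=F^q$ everywhere.

By (4.5) and (4.6), on $(0,\alpha)$,
$$
\sum_{k=0}^n\mathbb E[f_k|\mathcal G_k]^q=\sum_{k=0}^n(v_k-v_{k-1})s_k^{q'}=v_n\alpha^{q'}+\sum_{k=0}^{n-1}V(s_k)\big(s_k^{q'}-s_{k+1}^{q'}\big).
$$
As $n\to\infty$, the right-hand side converges to
$$
\bar F(\alpha)^q+\int_\alpha^1V(s)\,q's^{q'-1}ds=\bar F(\alpha)^q+(q')^{1-q}\int_\alpha^1F(s)^q\frac{ds}s=\Big(\frac{H_\mu(\alpha)}{q'}\Big)^q .
$$
Let $m<H_\mu(\alpha)$. For $n$ large and $\theta$ close to $q'$, Lemma 4.2 provides $X\in\mathcal M$ with $|X_T|_q\sim\mu$ and $|X^*|_q\ge m$ on an event of probability $\alpha$. Hence $U^\mu(m)\ge\alpha$.

*Step 3.* Now let $\alpha\in(0,1]$. For every $\alpha_0\in(0,\alpha)$ we have $H_\mu(\alpha)<H_\mu(\alpha_0)$, so Step 2 gives $U^\mu(H_\mu(\alpha))\ge\alpha_0$. Let $\alpha_0\uparrow\alpha$. Together with Step 1 and the monotonicity of $U^\mu$, this proves the theorem. ∎

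### 4.5. Proof of Theorems 3.4 and 3.5

*Step 1: the upper bound.* Let $X\in\mathcal M$ with $|X_T|_q\in L^p$. Then $|X^*|_q\le\sum_t|X_t|_q\in L^p$. For the strategy of Proposition 3.2(i), the first inequality in (4.1) gives
$$
b_T^{p'}/p'\le\langle x^*,B_T\rangle\le|x^*|_q\,b_T .
$$
Thus $b_T\in L^{p'}$, and the terms of $(B\cdot x)_T$ are integrable. Taking expectations in (3.5) yields
$$
C_{p,q}\le p'K. \tag{4.7}
$$
Lemma 4.1(i), applied with exponent $p$, shows that $C_{p,q}\ge p'$. This proves Theorem 3.4 for $p\le q$.

*Step 2: a lower bound for $S_{p,q}$ when $p\ge q$.* Let
$$
\gamma:=\frac{p-q}{p(q-1)}\ge0,\qquad\text{so that}\qquad1+\gamma=\frac{q'}{p'},\quad1+p\gamma=\frac{p-1}{q-1}.
$$
For $0<\tau<1$, take $s_k=\tau^k$ and
$$
f_k(y):=s_k^{-1/p}\,(y/s_k)^\gamma\,\mathbf 1_{(0,s_k)}(y),\qquad0\le k\le n .
$$
Put $I_l=[s_{l+1},s_l)$ for $l<n$, and $I_n=(0,s_n)$. On $I_l$ only the indices $k\le l$ contribute. For these indices,
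$$
f_k\le s_l^{-1/p}\tau^{(l-k)(1/p+\gamma)},\qquad\mathbb E[f_k|\mathcal G_k]=\frac{s_l^{-1/p}\tau^{(l-k)/p}}{1+\gamma}.
$$
Hence, on $I_l$,
$$
\sum_kf_k^q\le\frac{s_l^{-q/p}}{1-\tau^{q(1/p+\gamma)}},\qquad\sum_k\mathbb E[f_k|\mathcal G_k]^q=\frac{s_l^{-q/p}}{(1+\gamma)^q}\cdot\frac{1-\tau^{(l+1)q/p}}{1-\tau^{q/p}} .
$$
The ratio $|I_l|/s_l$ equals $1-\tau$ for $l<n$, and $1$ for $l=n$. Raise both expressions to the power $p/q$, integrate, divide by $n$, and let $n\to\infty$. We find
$$
S_{p,q}^q\ge\frac1{(1+\gamma)^q}\cdot\frac{1-\tau^{q(1/p+\gamma)}}{1-\tau^{q/p}} .
$$
As $\tau\uparrow1$, the last factor tends to $1+p\gamma=K^q$. Thus $S_{p,q}\ge(p'/q')K$.

*Step 3.* For $p\ge q$, Step 2, Lemma 4.2 and (4.7) give
$$
p'K\le q'S_{p,q}\le C_{p,q}\le p'K ,
$$
so all three inequalities are equalities. This completes the proof of Theorem 3.4. Since $\frac{p-1}{q-1}=\frac pq\cdot\frac{q'}{p'}$, it also proves Theorem 3.5 for $p\ge q$.

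Finally, the map $(f_k)\mapsto(\mathbb E[f_k|\mathcal G_k])$ is self-adjoint, so $S_{p,q}=S_{p',q'}$. If $p<q$, then $p'>q'$. The formula in Theorem 3.5 is unchanged when $(p,q)$ is replaced by $(p',q')$, so it holds in this case too. ∎

### 4.6. Proof of Corollary 3.6

(i) By Theorem 3.3, $W_{p,q}$ is the supremum of $\alpha^{1/p}H_\mu(\alpha)/\|F\|_p$ over $\alpha\in(0,1]$ and all $\mu$ with finite $p$th moment.

Suppose first that $p\le q$. Put $u=\int_0^\alpha F^p$ and $v=\int_\alpha^1F^p$. For $y\ge\alpha$ we have $F(y)\le\bar F(\alpha)\le(u/\alpha)^{1/p}$. Therefore
$$
\alpha^{q/p}H_\mu(\alpha)^q\le(q')^qu^{q/p}+q'u^{q/p-1}v\le(q')^q(u+v)^{q/p}.
$$
Equality holds for $\mu=\delta_1$ and $\alpha=1$.

Now let $p>q$. Define $w=(q')^q/\alpha$ on $(0,\alpha)$, and $w(y)=q'/y$ on $[\alpha,1)$. By the inequalities of Jensen and Hölder,
$$
H_\mu(\alpha)^q\le\int_0^1F^qw\le\|F\|_p^q\,\|w\|_{r'} .
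$$
Both are equalities for $F=w^{1/(p-q)}$, which is nonincreasing and is constant on $(0,\alpha)$. Moreover,
$$
\big(\alpha^{1/r}\|w\|_{r'}\big)^{r'}=(q')^{qr'}+(r-1)(q')^{r'}\big(1-\alpha^{r'-1}\big).
$$
Taking the supremum over $\alpha$ gives the stated value.

(ii) If $F\le1$, then $H_\mu(\alpha)^q\le(q')^q+q'\log(1/\alpha)$, with equality for $\mu=\delta_1$. Apply Theorem 3.3 with $\alpha=e^{-s}$. ∎

## 5. The variational approach

This section shows how the hedge of Section 4.4 can be found. The computation is formal and is not used in the proofs.

*Step 1: the penalized problem.* Restrict attention to the models of Lemma 4.2 over the Dubins–Gilat filtration. The blocks supply the factor $q'$. It remains to choose functions $f_s$ supported in $(0,s)$, for $s\in[\alpha,1]$, with averages $a_s$ over $(0,s)$. We wish to maximize $\sum_sa_s^q$ subject to $\sum_sf_s^q=F^q$.

Attach a multiplier $\ell(y)$ to the constraint, and put $\sigma=\ell^{1-q'}$. For a given $a_s$, the penalty $\int f_s^q\ell$ is least when $f_s$ is proportional to $\sigma$ on $(0,s)$. Its value is then
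$$
a_s^q\;s\,\Big(\frac1s\int_0^s\sigma\Big)^{1-q}.
$$
If every scale $s$ is to be used, the coefficient of $a_s^q$ cannot depend on $s$. Up to normalization this is (4.6), and it determines $\sigma$ on $[\alpha,1]$. For the $L^p$ problem, linearizing at $F(y)=y^{-1/p}$ gives $\ell(y)\propto y^{q/p-1}$, and hence the profile $y^\gamma$ of Section 4.5.

*Step 2: the hedge.* In the resulting model, each nonzero terminal coordinate is $\sigma(y)$ times a number fixed during its own block. Equality in Hölder's inequality in (4.1) suggests taking the position in that coordinate proportional to the $(q-1)$th power of this number.

On a path that ends at $y\ge\alpha$, this makes $b_T^{q'}$ proportional to $V(y)$. In other words, $b_T$ is proportional to $F(y)^{q-1}/y$. Equality in (4.3) then requires
$$
\psi'\big(F(y)^{q-1}/y\big)=F(y).
$$
Substituting $u=F(y)$ and $y=G(u)$, we arrive at $\rho(u)=u^{q-1}/G(u)$, which is the choice made in Section 4.4. The monotonicity of $h$ needed in (3.3) is then simply the monotonicity of the tail $G$.

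## Appendix: Proof of Corollary 3.7

For $f$ on $\mathbb R^D$, the dyadic maximal function $Mf(\xi)$ is the supremum of the averages of $|f|$ over the dyadic cubes containing $\xi$.

*Upper bounds.* Restrict the supremum to cubes with side between $2^{-J}$ and $2^J$, and keep finitely many coordinates. On each dyadic cube of side $2^J$, the successive averages form a martingale. Apply Theorem 3.4 or Corollary 3.6(i) on each such cube, and add the $p$th powers. Then use monotone convergence in $J$ and in the number of coordinates.

*Lower bounds.* The martingales used for the lower bounds in Section 4 are nonnegative, and all their $\sigma$-fields except possibly the last are finite. Approximating $X_T$ from below by simple functions, we may assume that the probability space is finite. We may also prepend the trivial $\sigma$-field, so that $\mathcal F_0$ is trivial.

Keep the values of $X_T$ fixed, and perturb the transition probabilities between atoms so that they become positive dyadic rationals. The values of $X_t$ depend continuously on these probabilities. Hence the strong-type and weak-type ratios change arbitrarily little.

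Choose $J$ so that all transition probabilities are multiples of $2^{-J}$. We label each dyadic cube of side $2^{-tJ}$ in $[0,1)^D$ by an atom of $\mathcal F_t$, recursively in $t$. Among the subcubes of a cube labelled $A$, the proportion labelled $A'$ is chosen to be $\mathbb P[A'|A]$.

Define $f$ on each cube of side $2^{-TJ}$ as the value of $X_T$ on its label, and put $f=0$ outside $[0,1)^D$. The averages of $f$ over the cubes of side $2^{-tJ}$, $t=0,\dots,T$, then have the same joint law as $X$. The dyadic maximal function of each coordinate dominates the maximum of these averages. Both constants are therefore best possible. ∎
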